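\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Ithree}{\mathsf{I3}}
\newcommand{\Itwo}{\mathsf{I2}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\crt}{crt}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{A short proof that the iterability hierarchy above $\Ithree$ is proper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andretta and Dimonte showed that each level of the iterability hierarchy above $\Ithree$ strongly implies the lower ones. We prove their theorem by one short argument that covers all levels, and that gives reflection to an $\omega$-club of cardinals.
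\end{abstract}
\maketitle

\section{Introduction}

Martin's proof of $\boldsymbol{\Pi}^1_2$ determinacy~\cite{Martin} starts from an $\Ithree$-embedding $j\colon V_\lambda\prec V_\lambda$ all of whose iterates $M_\xi$ are well-founded. Four decades later Andretta and Dimonte~\cite{AD} measured this hypothesis, $\Ithree_\infty$, against its fragments $\Ithree_\alpha$, which only ask that $M_{\omega\cdot\alpha}$ be well-founded. Their main theorem says that at each arrow of
\[
\Ithree_{<\omega_1}\to\forall\alpha{<}\omega_1\,\Ithree_\alpha\to\cdots\to\Ithree_\omega\to\Ithree_{<\omega}\to\forall n\,\Ithree_n\to\cdots\to\Ithree_1\to\Ithree
\]
a cardinal with the property on the left is a limit of cardinals with the property on the right. The bottom of this hierarchy has since been used in the study of exacting cardinals~\cite{ABGL}.

The basic method of~\cite{AD}, which we keep, is to look for the smaller embedding $e$ as a branch of a tree of approximations lying in a well-founded iterate. The difficulty is to make the branch witness that $e$ is iterable, because the transfinite iterates of $e$ are not available until all of $e$ has been built. In~\cite{AD} the branch builds a tower of auxiliary embeddings, one for each block of $\omega$ steps, and the iteration of $e$ is copied up the tower. The trees for the first three levels are written out, those for the finite levels are interleaved to reach level $\omega$, and the remaining levels are indicated. Earlier, in~\cite[Section~6]{Dimonte}, Dimonte had sketched the successor step by attaching rank functions to the approximations.

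We also use rank functions, after first removing the transfinite iteration from the problem. For every countable limit $\theta$ there is a sequence of integers $c(n)\le n$, independent of $j$, such that $M_\theta$ is the direct limit of
\[
V_\lambda\xrightarrow{\;j_{c(0)}\;}V_\lambda\xrightarrow{\;j_{c(1)}\;}V_\lambda\xrightarrow{\;j_{c(2)}\;}\cdots .
\]
Only finite iterates of $j$ occur here, and their initial segments are computed from initial segments of $j$. So one tree, with $c$ as a parameter, serves all levels. No auxiliary embeddings or copying maps are needed, and successor and limit levels are treated together.

Section~\ref{pre} sets up the iteration and proves an absoluteness lemma. Section~\ref{omit} obtains the representation above by omitting finitely many steps of the iteration. This is a version of the finite supports familiar from iterated ultrapowers~\cite{Kunen,Gaifman}; for $\Ithree$-embeddings, closely related structure underlies Jeon's analysis~\cite{Jeon} of Martin's proof in terms of dilators. Section~\ref{hierarchy} proves the theorem, in a stronger $\omega$-club form modelled on Laver's reflection theorem for $\Sigma^1_n$-elementary embeddings~\cite{Laver}. Only textbook facts (see~\cite{Kanamori}) are assumed, and no result of~\cite{AD} is used.

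\section{Preliminaries}\label{pre}

We work in $\ZFC$, and write $\pi\colon M\prec N$ when $\pi$ is an elementary embedding. Models are allowed to be ill-founded. Sets and functions of a model are identified with their extensions, and well-founded models with their transitive collapses.

Let $\E(\lambda)$ be the set of nontrivial $j\colon V_\lambda\prec V_\lambda$ whose \emph{critical sequence}, given by $\kappa_0=\crt(j)$ and $\kappa_{n+1}=j(\kappa_n)$, has supremum $\lambda$. Fix such a $j$, and write $j^n$ for its $n$-fold composition. The $\kappa_n$ are inaccessible, and $j\res V_{\kappa_n}\colon V_{\kappa_n}\prec V_{\kappa_{n+1}}$. For $n=0$ this map is the identity, so $V_{\kappa_0}\prec V_{\kappa_1}$, and applying $j^n$ gives $V_{\kappa_n}\prec V_{\kappa_{n+1}}$. In particular $V_\lambda\vDash\ZFC$.

Call $\pi\colon V_\lambda\prec N$ \emph{cofinal} if $N=\bigcup_m\pi(V_{\kappa_m})$, and in that case put
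\[
\pi^+(j)=\bigcup_{m<\omega}\pi(j\res V_{\kappa_m}).
\]

\begin{lem}\label{lem:plus}
If $\pi\colon V_\lambda\prec N$ is cofinal, then $\pi^+(j)\colon N\prec N$. If moreover $\sigma\colon N\prec N'$ and $\sigma\circ\pi$ is cofinal, then $\sigma\circ\pi^+(j)=(\sigma\circ\pi)^+(j)\circ\sigma$.
\end{lem}

\begin{proof}
By the elementarity of $\pi$, used one formula at a time, the $N_m=\pi(V_{\kappa_m})$ form an elementary chain, and the $\pi(j\res V_{\kappa_m})$ are elementary maps $N_m\to N_{m+1}$ that extend one another. As $N_m\prec N$ for all $m$, their union is elementary. For $x\in N_m$ we have $\sigma\bigl(\pi(j\res V_{\kappa_m})(x)\bigr)=(\sigma\circ\pi)(j\res V_{\kappa_m})(\sigma(x))$, which is the second assertion.
\end{proof}

The \emph{iteration} of $j$ is the commuting system of maps $j_{\eta,\xi}\colon M_\eta\prec M_\xi$ with
\[
M_0=V_\lambda,\qquad M_{\xi+1}=M_\xi,\qquad j_{\xi,\xi+1}=j_\xi=j_{0,\xi}^+(j),
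\]
and with direct limits at limit stages. For this to make sense $j_{0,\xi}$ must be cofinal. Cofinality passes to direct limits, and it passes to successors because $j_\xi\circ j_{0,\xi}=j_{0,\xi}\circ j$, by Lemma~\ref{lem:plus} with $\pi=\id$. Note that $j_{\xi+1}=\bigcup_m j_\xi\bigl(j_\xi\res j_{0,\xi}(V_{\kappa_m})\bigr)$ is the application of $j_\xi$ to itself. So this is the iteration of~\cite{AD}, except that, as in~\cite{Jeon}, it goes on past ill-founded models.

Put $\kappa_\xi=j_{0,\xi}(\kappa_0)$. We have $j_{0,\xi+n}=j_{0,\xi}\circ j^n$. Hence $j_{0,n}=j^n$, the two meanings of $\kappa_n$ agree, and the $\kappa_{\xi+n}=j_{0,\xi}(\kappa_n)$ are increasing and cofinal in the ordinals of $M_\xi$. From $j_i=(j^i)^+(j)$ we get, for $i\le n<\omega$,
\begin{equation}\label{eq:local}
j_i\res\kappa_n=j^i(j\res\kappa_{n-i})\colon\kappa_n\to\kappa_{n+1}.
\end{equation}
Lemma~\ref{lem:plus} also gives:
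\begin{equation}\label{eq:commute}
\text{if }\sigma\colon M_\eta\prec M_\xi\text{ and }\sigma\circ j_{0,\eta}=j_{0,\xi},\text{ then }\sigma\circ j_\eta=j_\xi\circ\sigma .
\end{equation}

\begin{defin}[\cite{AD}]
An embedding $j\in\E(\lambda)$ is \emph{$\alpha$-iterable} if $M_{\omega\cdot\alpha}$ is well-founded, and \emph{${<}\nu$-iterable} if it is $\alpha$-iterable for all $\alpha<\nu$. The sets of such embeddings are $\W_\alpha(\lambda)$ and $\W_{<\nu}(\lambda)$, and $\Ithree_\alpha(\lambda)$ and $\Ithree_{<\nu}(\lambda)$ say that these sets are nonempty.
\end{defin}

Each iterate embeds into the later ones, so $\W_\alpha(\lambda)$ shrinks as $\alpha$ grows. In particular $\W_{<\alpha+1}(\lambda)=\W_\alpha(\lambda)$.

\begin{lem}\label{lem:wf}
Suppose that $\theta\geq\omega$ and $M_\theta$ is well-founded.
\begin{enumerate}
\item For $\eta\le\xi\le\theta$, the map $j_{\eta,\xi}$ is the identity on $\kappa_\eta$. Also $V_\lambda\subseteq M_\theta$.
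\item There is $\tau\colon V_\lambda\prec M_\theta$ with $\tau(\kappa_0)=\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The models involved are transitive, so $\kappa_\xi=j_{\eta,\xi}(\kappa_\eta)\geq\kappa_\eta$. Argue by induction on $\xi$. For the successor step, $j_\xi$ extends $j_{0,\xi}(\id\res\kappa_0)=\id\res\kappa_\xi$. If $\xi>\eta$ is a limit and $\beta<\kappa_\eta$, then by the inductive hypothesis the predecessors of $j_{\eta,\xi}(\beta)$ are exactly the $j_{\eta,\xi}(\beta')$ with $\beta'<\beta$, so $j_{\eta,\xi}(\beta)=\beta$. Finally, as $j_{n,\theta}\colon V_\lambda\prec M_\theta$ is the identity on $\kappa_n$, it is the identity on $V_{\kappa_n}$ by the usual induction on rank. Thus $V_{\kappa_n}\subseteq M_\theta$.

(2) The predecessors of $\kappa_\omega$ are the ordinals $j_{n,\omega}(\beta)=\beta$ with $n<\omega$ and $\beta<\kappa_n$, so $\kappa_\omega=\lambda$. If $\theta=\omega$ let $\tau=j_{0,\omega}$. Otherwise let $\tau=j_{\omega+1,\theta}\circ j_{0,\omega}$, which works because $M_\omega=M_{\omega+1}$ and $\lambda<\kappa_{\omega+1}$.
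\end{proof}

For $\mu$ regular and uncountable, a property holds for \emph{almost all} $\delta<\mu$ if it holds for every $\delta$ of cofinality $\omega$ in some club of $\mu$. The next lemma is the form of the absoluteness of well-foundedness that we need. Its proof is the usual ordinal analysis of a closed game.

\begin{lem}\label{lem:abs}
Let $M$ be a transitive model of $\ZFC$. In $M$, let $\lambda$ be regular and uncountable, let $(P,\lhd)$ be a strict partial order, and let $h\colon P\to\lambda$. Suppose that in $V$ there is a chain $p_0\lhd p_1\lhd\cdots$ with $\sup_n h(p_n)=\lambda$. Then $M$ satisfies: for almost all $\delta<\lambda$ there is a chain $q_0\lhd q_1\lhd\cdots$ with $\sup_n h(q_n)=\delta$.
\end{lem}

\begin{proof}
In $M$ define $P_0=P$,
\[
P_{\xi+1}=\{p\in P_\xi:\forall\beta<\lambda\ \exists q\in P_\xi\ (p\lhd q\wedge h(q)>\beta)\},
\]
and take intersections at limits. The sequence is eventually constant, say with value $Q$. An induction on $\xi$, carried out in $V$, shows that $P_\xi$ contains all the $p_n$. So $Q\neq\emptyset$.

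Work in $M$. Choose $q_0\in Q$ and $F\colon Q\times\lambda\to Q$ such that $q\lhd F(q,\beta)$ and $h(F(q,\beta))>\beta$ for all $q,\beta$. For $\delta<\lambda$ let $Q_\delta$ be the closure of $\{q_0\}$ under the maps $F(\cdot,\beta)$ with $\beta<\delta$. The $Q_\delta$ form a continuous increasing sequence of sets of size less than $\lambda$, so $h[Q_\delta]\subseteq\delta$ for a club of $\delta$. If $\delta$ is in this club and $\langle\beta_n:n<\omega\rangle$ is cofinal in $\delta$, put $q_{n+1}=F(q_n,\beta_n)$. Then $\beta_n<h(q_{n+1})<\delta$ for all $n$, and $h(q_0)<\delta$.
\end{proof}

\section{Iterations with omitted steps}\label{omit}

Let $j\in\E(\lambda)$. Since $M_{\eta+1}=M_\eta$, any finitely many steps can be left out of $j_{0,\xi}$. For $s=\{\eta_1<\dots<\eta_n\}\subseteq\xi$ define $\sigma^\xi_s\colon V_\lambda\prec M_\xi$ by
\[
\sigma^\xi_s=j_{\eta_n+1,\xi}\circ j_{\eta_{n-1}+1,\eta_n}\circ\dots\circ j_{\eta_1+1,\eta_2}\circ j_{0,\eta_1},\qquad\sigma^\xi_\emptyset=j_{0,\xi}.
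\]
A step omitted anywhere can be made up for by a finite iterate of $j$, applied at the start:

\begin{lem}\label{lem:omit}
For every ordinal $\xi$, with $s$ ranging over the finite subsets of $\xi$:
\begin{enumerate}
\item $\sigma^\xi_s=\sigma^\xi_{s\cup\{\eta\}}\circ j_{|s\cap\eta|}$ whenever $\eta\in\xi\setminus s$;
\item $\sigma^\xi_s\circ j_{0,|s|}=j_{0,\xi}$;
\item every element of $M_\xi$ is in the range of some $\sigma^\xi_s$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\xi$, the case $\xi=0$ being trivial.

(1) Let $u=s\cap\eta$. Exactly one factor $j_{a,b}$ of $\sigma^\xi_s$ has $a\le\eta<b$. Writing it as $j_{\eta+1,b}\circ j_\eta\circ j_{a,\eta}$, we get a map $\rho\colon M_{\eta+1}\prec M_\xi$ such that
\[
\sigma^\xi_s=\rho\circ j_\eta\circ\sigma^\eta_u\qquad\text{and}\qquad\sigma^\xi_{s\cup\{\eta\}}=\rho\circ\sigma^\eta_u .
\]
By (2) for $\eta$, we may apply \eqref{eq:commute} to $\sigma^\eta_u\colon M_{|u|}=V_\lambda\prec M_\eta$. This gives $j_\eta\circ\sigma^\eta_u=\sigma^\eta_u\circ j_{|u|}$, as required.

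(2) Start from $\emptyset$ and add the elements of $s$ in increasing order. By (1) we obtain $j_{0,\xi}=\sigma^\xi_s\circ j_{|s|-1}\circ\dots\circ j_0$.

(3) Whether $\xi$ is a successor or a limit, each $x\in M_\xi$ equals $j_{\eta+1,\xi}(y)$ for some $\eta<\xi$ and $y\in M_{\eta+1}=M_\eta$. By induction $y=\sigma^\eta_u(z)$ for some $u$ and $z$, and then $x=\sigma^\xi_{u\cup\{\eta\}}(z)$.
\end{proof}

This leads to a witness for iterability that mentions only finite iterates.

\begin{defin}
A \emph{pattern} is a function $c\colon\omega\to\omega$ with $c(n)\le n$ for all $n$. A \emph{$c$-ranking} of $j$ is a sequence of strictly increasing functions $f_n\colon\kappa_n\to\Ord$ such that
\[
f_n=f_{n+1}\circ(j_{c(n)}\res\kappa_n)\qquad\text{for all }n<\omega .
\]
\end{defin}

\begin{prop}\label{prop:rank}
Let $1\le\nu<\omega_1$ and $\theta=\omega\cdot\nu$. There is a pattern $c$ such that for every $\lambda$ and every $j\in\E(\lambda)$:
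\begin{enumerate}
\item if $j$ has a $c$-ranking, then $j$ is ${<}\nu$-iterable;
\item if $j$ is $\nu$-iterable, then it has a $c$-ranking in which each $f_n$ maps into $\kappa_\theta$ and belongs to $M_\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Enumerate $\theta$ without repetitions as $\langle\xi_n:n<\omega\rangle$, and put
\[
s_n=\{\xi_i:i<n\},\qquad c(n)=|s_n\cap\xi_n|.
\]
Given $j$, write $\sigma_n=\sigma^\theta_{s_n}$. By Lemma~\ref{lem:omit},
\begin{equation}\label{eq:sigma}
\sigma_n=\sigma_{n+1}\circ j_{c(n)},\qquad\sigma_n(\kappa_n)=\kappa_\theta,\qquad M_\theta=\bigcup_{n<\omega}\sigma_n[V_\lambda].
\end{equation}
For the last equality, note that the range of $\sigma^\theta_s$ grows with $s$, and that each finite $s\subseteq\theta$ is contained in some $s_n$. For $n<m$ let
\[
g_{n,m}=(j_{c(m-1)}\circ\dots\circ j_{c(n)})\res\kappa_n .
\]
Then $g_{n,m}\colon\kappa_n\to\kappa_m$, so $g_{n,m}\in V_\lambda$, and $\sigma_n\res\kappa_n=\sigma_m\circ g_{n,m}$.

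(1) Let $\langle f_n:n<\omega\rangle$ be a $c$-ranking, so that also $f_n=f_m\circ g_{n,m}$. By \eqref{eq:sigma}, the predecessors of $\kappa_\theta$ in $M_\theta$ are the $\sigma_n(\beta)$ with $n<\omega$ and $\beta<\kappa_n$. The map $\sigma_n(\beta)\mapsto f_n(\beta)$ is well defined and order preserving, since the $g_{n,m}$ move any two representatives to a common $m$, and both $\sigma_m$ and $f_m$ are strictly increasing on $\kappa_m$. So $M_\theta$ has no infinite descending sequence of ordinals below $\kappa_\theta$.

Suppose that $M_\xi$ is ill-founded for some $\xi<\theta$. Then it has an infinite descending sequence of ordinals, and this lies below $\kappa_{\xi+n}$ for some $n$. As $M_\xi=M_{\xi+n}$ and $\xi+n<\theta$, the map $j_{\xi+n,\theta}$ sends it to a descending sequence below $\kappa_\theta$, a contradiction.

(2) Now $M_\theta$ is transitive, and by \eqref{eq:sigma} the functions $f_n=\sigma_n\res\kappa_n\colon\kappa_n\to\kappa_\theta$ form a $c$-ranking. To see that $f_n\in M_\theta$ we factor it through a map with large critical point, as is done in~\cite{AD} for the maps into $M_\omega$. Take $m>n$ with $\{0,\dots,n\}\subseteq s_m$. Apart from identity maps, the factors of $\sigma_m$ are of the form $j_{a,b}$ with $a>n$. So $\sigma_m$ is the identity on $\kappa_{n+1}$ by Lemma~\ref{lem:wf}(1). It thus fixes the domain $\kappa_n$ of $g_{n,m}$ and each of its elements, and therefore
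\[
f_n=\sigma_m\circ g_{n,m}=\sigma_m(g_{n,m})\in M_\theta .\qedhere
\]
\end{proof}

\section{Reflection in the iterability hierarchy}\label{hierarchy}

In the terminology of~\cite{AD}, one property \emph{cofinally strongly implies} another if, whenever the first holds at $\lambda$, the second holds at $\lambda$ and at cofinally many $\delta<\lambda$. For the properties below the implication at $\lambda$ itself is immediate, so Theorem~4.1 of~\cite{AD} amounts to the following.

\begin{teo}[Andretta, Dimonte]\label{th:main}
Let $j\in\E(\lambda)$.
\begin{enumerate}
\item If $\alpha<\omega_1$ and $j\in\W_{\alpha+1}(\lambda)$, then $\W_\alpha(\delta)\neq\emptyset$ for cofinally many $\delta<\lambda$.
\item If $\nu<\omega_1$ is a limit ordinal and $j\in\W_\nu(\lambda)$, then $\W_{<\nu}(\delta)\neq\emptyset$ for cofinally many $\delta<\lambda$.
\item If $\nu\le\omega_1$ is a limit ordinal and $j\in\W_{<\nu}(\lambda)$, then there are cofinally many $\delta<\lambda$ such that $\W_\alpha(\delta)\neq\emptyset$ for all $\alpha<\nu$.
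\end{enumerate}
\end{teo}

All three parts come from one statement.

\begin{teo}\label{th:club}
Let $1\le\nu<\omega_1$ and $j\in\W_\nu(\lambda)$, and let $\kappa_m$ be any term of the critical sequence of $j$. Then $\W_{<\nu}(\delta)\neq\emptyset$ for almost all $\delta<\kappa_m$.
\end{teo}

\begin{proof}
Let $\theta=\omega\cdot\nu$ and $M=M_\theta$. Take $c$ from Proposition~\ref{prop:rank} and $\tau$ from Lemma~\ref{lem:wf}. Then $c\in V_\lambda\subseteq M$, and $\lambda=\tau(\kappa_0)$ is regular and uncountable in $M$.

In $M$, let $P$ be the set of triples $p=(k,\langle\gamma_i:i\le n+1\rangle,\langle r_i:i\le n\rangle)$, with $1\le n<\omega$, such that:
\begin{enumerate}
\item[(a)] $\gamma_0<\dots<\gamma_{n+1}<\lambda$ are limit ordinals, and $V_{\gamma_0}\prec\dots\prec V_{\gamma_{n+1}}$;
\item[(b)] $k\colon V_{\gamma_n}\prec V_{\gamma_{n+1}}$ has critical point $\gamma_0$, and $k(\gamma_i)=\gamma_{i+1}$ for $i<n$;
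\item[(c)] each $r_i\colon\gamma_i\to\kappa_\theta$ is strictly increasing;
\item[(d)] $r_i=r_{i+1}\circ k^{c(i)}(k\res\gamma_{i-c(i)})$ for $i<n$.
\end{enumerate}
Clause (d) is meaningful, because in it $k$ is only applied to subsets of $\gamma_i\times\gamma_i$, and these belong to $V_{\gamma_n}$. Put $h(p)=\gamma_n$. Let $p\lhd q$ mean that each of the three components of $q$ properly extends the corresponding component of $p$.

Let $\langle f_i:i<\omega\rangle$ be the ranking given by Proposition~\ref{prop:rank}(2). Each of the triples
\[
(j\res V_{\kappa_n},\ \langle\kappa_i:i\le n+1\rangle,\ \langle f_i:i\le n\rangle)\qquad(1\le n<\omega)
\]
belongs to $M$. It satisfies (a)--(d), the last by \eqref{eq:local}, and $M$ agrees since $V_\lambda\subseteq M$. These triples form a chain in $P$ on which $h$ has supremum $\lambda$, so Lemma~\ref{lem:abs} applies.

Argue in $M$, and consider any chain $q_0\lhd q_1\lhd\cdots$ with $\sup_n h(q_n)=\delta$. The unions of its components are a map $e\colon V_\delta\to V_\delta$, a sequence $\langle\gamma_i:i<\omega\rangle$ cofinal in $\delta$, and a sequence $\langle r_i:i<\omega\rangle$. By (a) we have $V_{\gamma_i}\prec V_\delta$ for all $i$. Hence by (b) $e\in\E(\delta)$, with critical sequence $\langle\gamma_i:i<\omega\rangle$. By (c), (d) and \eqref{eq:local} for $e$, the $r_i$ form a $c$-ranking of $e$. Thus Lemma~\ref{lem:abs} yields $M\vDash\Phi(\lambda,c)$, where $\Phi(\mu,c)$ is the statement
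\[
\text{for almost all }\delta<\mu,\text{ some }e\in\E(\delta)\text{ has a }c\text{-ranking.}
\]

Both $\tau$ and $j$ fix $c$. Pulling back by $\tau$ gives $V_\lambda\vDash\Phi(\kappa_0,c)$, and applying $j^m$ gives $V_\lambda\vDash\Phi(\kappa_m,c)$. Now $V_\lambda$ is correct about clubs of $\kappa_m$, about cofinalities, about membership in $\E(\delta)$ and, by \eqref{eq:local}, about being a $c$-ranking. So $\Phi(\kappa_m,c)$ holds in $V$. By Proposition~\ref{prop:rank}(1), each of the embeddings $e$ that it provides is ${<}\nu$-iterable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A property that holds for almost all $\delta<\kappa_m$, for every $m$, holds cofinally often below $\lambda$. So (2) follows from Theorem~\ref{th:club}, and so does (1), on taking $\nu=\alpha+1$.

For (3), fix $m$. If $\alpha<\nu$, then $\alpha$ is countable and $j$ is $(\alpha+1)$-iterable. By Theorem~\ref{th:club} there is a club $C_\alpha\subseteq\kappa_m$ such that $\W_\alpha(\delta)\neq\emptyset$ for all $\delta\in C_\alpha$ of cofinality $\omega$. Since $\nu\le\omega_1<\kappa_m$, the set $\bigcap_{\alpha<\nu}C_\alpha$ is a club of $\kappa_m$, and each of its points of cofinality $\omega$ is as required.
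\end{proof}

The clubs matter in this last step. In the arXiv version of~\cite{AD}, part (3) is inferred from the unboundedness in $\kappa_0$ of each of the sets $\{\delta<\kappa_0:\W_\alpha(\delta)\neq\emptyset\}$. A decreasing sequence of unbounded sets can have empty intersection, and Theorem~\ref{th:club} rules this out here.

\end{document}
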